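\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\fdim}{\operatorname{dim}^*}

\begin{document}

\title[LARGE STANDARD EXAMPLES: A SHORT PROOF]{Forcing Large Standard Examples:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A07, 05C35}
\keywords{Poset, dimension, standard example, induced matching}

\begin{abstract}
A poset on at most $2n+1$ points has dimension at most $n$ when $n\ge2$, and
the standard example $S_n$ attains this bound. Bir\'o, Hamburger, P\'or and
Trotter proved that the bound is stable: if the dimension is at least $n-c$ and
$n$ is large, then the poset contains a standard example $S_d$ with
$d\ge n-f(c)$, where $f(c)=O(c^2)$. We give a short proof of their theorem,
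with $f(c)=(8c+17)^2$. Its main step is to pack three-vertex paths into an
incomparability graph and compare two matchings. The only outside results used
are Dilworth's theorem and Hiraguchi's point removal inequality. One further
paragraph gives the linear bound for fractional dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a graph on $n$ vertices has chromatic number at least $n-c$, and
choose a maximal family of disjoint pairs of non-adjacent vertices. Each pair
can share a color, so there are at most $c$ pairs. The vertices left over form
a clique, which therefore has size at least $n-2c$.

Bir\'o, Hamburger, P\'or and Trotter~\cite{BHPT} found the counterpart of this
fact for the dimension of posets, but their argument is much more involved.
The purpose of this paper is to give a proof that follows the pattern of the
one for graphs. We choose a maximal family of disjoint small obstructions, show
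that the family is small, and find a standard example in what is left.

\subsection{Posets and Dimension}

All posets are finite, and subposets are induced. We follow the terminology
of~\cite{TroBook}. An \textit{incomparable pair} of a poset $P$ is an ordered
pair $(p,q)$ of incomparable points, and a linear extension $L$ of $P$
\textit{reverses} this pair when $p>q$ in $L$. A \textit{realizer} is a
non-empty family of linear extensions in which every incomparable pair is
reversed at least once. The \textit{dimension} $\dim(P)$, introduced by Dushnik
and Miller~\cite{DM}, is the minimum size of a realizer. It does not change
when $P$ is replaced by its dual.

For $d\ge2$, the \textit{standard example} $S_d$ consists of two antichains
$\{a_1,\dots,a_d\}$ and $\{b_1,\dots,b_d\}$, where $a_i<b_j$ for $i\ne j$ and
$a_i$ is incomparable to $b_i$. Its dimension is~$d$. Hiraguchi~\cite{Hir}
showed that $\dim(P)\le n$ whenever $|P|\le2n+1$ and $n\ge2$. By results of
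Bogart and Trotter~\cite{BT} and Kimble~\cite{Kim}, equality forces a copy of
$S_n$ once $n\ge4$. We will prove the following form of the main theorem
of~\cite{BHPT}, which deals with posets that come within $c$ of equality.

\begin{theorem}\label{thm:main}
Let $c$ be a positive integer, let $f(c)=(8c+17)^2$, and let $n\ge f(c)+2$.
Every poset $P$ with $|P|\le2n+1$ and $\dim(P)\ge n-c$ contains a standard
example $S_d$ with $d\ge n-f(c)$.
\end{theorem}

In~\cite{BHPT}, this is proved with $f(c)=3485c^2$ and $n>10f(c)$. Since
$(8c+17)^2\le625c^2$, Theorem~\ref{thm:main} contains that result.

The rest of this section reviews earlier work and identifies what we take from
it. Section~\ref{sec:prelim} develops the lemmas, and Section~\ref{sec:proof}
combines them to prove Theorem~\ref{thm:main}. Fractional dimension is treated
in Section~\ref{sec:frac}, and Section~\ref{sec:close} comments on the exponent.

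\subsection{Earlier Work on Large Standard Examples}

The problem goes back to a conjecture of Bir\'o, F\"uredi and
Jahanbekam~\cite{BFJ}. Bir\'o, Hamburger and P\'or~\cite{BHP} showed that
posets excluding a fixed standard example have dimension $o(|P|)$, and Hodor,
Micek and Trotter~\cite{HMT} recently improved this to $O(|P|^\alpha)$, with
$\alpha<1$ depending on the excluded example. In the range considered here,
projective planes show that any admissible function $f$ is
$\Omega(c^{4/3})$~\cite{BHPT}. Bir\'o, Hamburger, Kierstead, P\'or, Trotter and
Wang~\cite{BHKPTW} used random posets to raise the exponent to $3/2$, up to
logarithmic factors. They also remarked that they knew no elementary argument
even for the existence of~$f$. To our knowledge, the proof in~\cite{BHPT} has
been the only one.

\subsection{Comparison with the Original Proof}

The proof in~\cite{BHPT} has two stages, each with a technical lemma at its
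center. (We use the numbering of the arXiv version.) The first stage reduces
the problem to height two. It rests on their Lemma~2.10, an inequality for
unions of three antichains that extends work of Trotter and Monroe~\cite{TM}
and is proved by a minimal counterexample and a case analysis. The second stage
takes a largest standard example, finds another one disjoint from it, and pairs
the two by Hall's theorem. Their Lemma~2.9 then bounds the interval dimension
of the union, using an auxiliary directed graph and three separate
constructions.

We keep the two stages and the three antichains. We also keep two elementary
ways of building linear extensions, which underlie Lemmas~2.7 and~2.8
of~\cite{BHPT} and are proved again in Proposition~\ref{pro:clear}, along with
the idea of applying the second of them to many disjoint sets. The private
neighbors that appear there are the ``mates'' of~\cite{BHP}.

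The new idea is to choose those disjoint sets to consist of the endpoints of
three-vertex paths. The whole second stage then comes down to adding two
inequalities (Lemma~\ref{lem:few}), with no largest standard example, no Hall's
theorem and no counterpart of their Lemma~2.9. In the first stage, their
Lemma~2.10 is replaced by five explicit down sets, which let two linear
extensions do the work of three (Lemma~\ref{lem:reduce}).

\section{Preliminary Material}\label{sec:prelim}

These are the two classical results that we need. The first is due to
Dilworth~\cite{Dil} and the second to Hiraguchi~\cite{Hir}; both can be found
in~\cite{TroBook}.

\begin{theorem}\label{thm:classic}
Let $P$ be a poset.
\begin{enumerate}
\item If the largest antichain in $P$ has $w$ points, then $P$ is the union of
$w$ chains.
\item If $|P|\ge2$ and $x\in P$, then $\dim(P)\le\dim(P-\{x\})+1$.
\end{enumerate}
\end{theorem}

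\subsection{Down Sets and Linear Extensions}

For $x\in P$, write $\dn x=\{p\in P:p\le x\}$ and $\up x=\{p\in P:p\ge x\}$. A
set $I\subseteq P$ is a \textit{down set} if $\dn x\subseteq I$ for all
$x\in I$. It \textit{separates} the pair $(p,q)$ if $q\in I$ and $p\notin I$.
In particular, an incomparable pair $(p,q)$ is separated by each of the down
sets $\dn q$ and $P-\up p$. We build linear extensions from the following
standard observation.

\begin{proposition}\label{pro:nested}
If $I_1\subseteq\dots\subseteq I_m$ are down sets of $P$, then a single linear
extension reverses all the incomparable pairs that they separate.
\end{proposition}

\begin{proof}
List the blocks $I_1$, $I_2-I_1,\dots,I_m-I_{m-1}$, $P-I_m$ in this order,
arranging each block according to a fixed linear extension of $P$.
\end{proof}

For instance, the sets $\dn q$ are nested as $q$ runs through a chain. With
Theorem~\ref{thm:classic}(1), this gives the familiar fact that $P$ has an
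antichain of size at least $\dim(P)$.

\subsection{Bipartite Posets}

A \textit{bipartite poset} $Q=A\cup B$ is the union of disjoint antichains $A$
and $B$, with no point of $B$ below a point of $A$. Its \textit{graph} $G$ has
vertex set $Q$ and an edge $ab$ for each incomparable pair
$(a,b)\in A\times B$. An induced matching of $G$ with $d\ge2$ edges is a copy
of $S_d$ in $Q$.

Let $\tau=\tau(Q)\ge0$ be the least number of linear extensions needed to
reverse all the edges of $G$, where the edge $ab$ stands for the pair $(a,b)$.
This is essentially the interval dimension of Trotter and Bogart~\cite{TB}. The
other incomparable pairs are reversed by two linear extensions that put $A$
below $B$ and order each of $A$ and $B$ in opposite ways. Hence
\begin{equation}\label{eq:tau}
\dim(Q)\le\tau+2.
\end{equation}

Say that a family of linear extensions \textit{clears} a set $W\subseteq Q$ if
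it reverses every edge that meets $W$. If $Q-W$ is independent in $G$, such a
family has at least $\tau$ members. For $a\in S\subseteq A$, a \textit{private
neighbor of $a$ relative to $S$} is a vertex adjacent in $G$ to $a$ and to no
other member of $S$.

\begin{proposition}\label{pro:clear}
Let $Q=A\cup B$ be a bipartite poset.
\begin{enumerate}
\item One linear extension suffices to clear a vertex, or to clear both ends of
an edge.
\item If some member of a set $S\subseteq A$ has no private neighbor relative
to $S$, then $|S|-1$ linear extensions suffice to clear $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{pro:nested}. For (1), use $Q-\up a$ for a vertex
$a\in A$, use $\dn b$ for a vertex $b\in B$, and use $\dn b\subseteq Q-\up a$
for an edge $ab$.

For (2), let $a_0\in S$ have no private neighbor. For each $a\in S-\{a_0\}$,
use
\[
Q-(\up a\cup\up a_0)\ \subseteq\ Q-\up a.
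\]
The larger set separates every edge at $a$. If $a_0b$ is an edge, then $b$ has
a neighbor $a\in S-\{a_0\}$, and the smaller set for this $a$ separates
$(a_0,b)$.
\end{proof}

A \textit{fork} is a path $aza'$ in $G$ with \textit{center} $z\in B$ and
distinct \textit{tips} $a,a'\in A$. Forks are \textit{disjoint} when they have
no vertex in common. They play the part of the non-adjacent pairs in the
argument for graphs.

\begin{lemma}\label{lem:left}
If a maximal family of disjoint forks has $t$ members, then $G$ has an induced
matching with at least $\tau-2t$ edges.
\end{lemma}

\begin{proof}
Delete the vertices of the forks. Every remaining vertex of $B$ now has degree
at most one, so each component that has an edge is a star. Pick one edge from
each such component. The $d$ chosen edges form an induced matching, and every
remaining edge meets one of them. Clearing these $d$ edges and the $2t$ edges
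of the forks shows that $\tau\le d+2t$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:few}
Let $k\ge0$ be an integer, and suppose that $|A|\le|B|$ and $|Q|\le2\tau+k$.
Then a family of disjoint forks has at most $k(k+3)/2$ members.
\end{lemma}

\begin{proof}
Consider any $s=k+1$ disjoint forks $a_iz_ia_i'$ $(1\le i\le s)$, and let $S$
be the set of their tips. We claim that some $a_i$ has no private neighbor
relative to $S$.

Suppose instead that each $a_i$ has a private neighbor $b_i$. The $b_i$ are
distinct, and none of them is one of the centers $z_j$, since these have two
neighbors in $S$. Delete the $4s$ vertices $a_i,a_i',z_i,b_i$, choose a maximal
matching $M$ in the rest of $G$, and let $R$ be the set of vertices in the rest
of $G$ that $M$ misses. Thus $|Q|=4s+2|M|+|R|$. We now use
Proposition~\ref{pro:clear}(1) in two ways.
\begin{itemize}
\item Clear the edges of $M$ and all the edges $a_ib_i$ and $a_i'z_i$. Only $R$
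is left, and it is independent because $M$ is maximal. So $\tau\le|M|+2s$.
\item Clear the edges of $M$, the vertices of $R$ and all the edges $a_iz_i$.
Only the vertices $a_i'$ and $b_i$ are left, and they are independent because
each $b_i$ is private to $a_i$. So $\tau\le|M|+|R|+s$.
\end{itemize}
Adding gives $2\tau\le|Q|-s<|Q|-k$, contrary to the hypothesis. This proves the
claim.

Given $t$ disjoint forks, form $g=\lfloor t/s\rfloor$ disjoint groups of $s$
forks. By the claim and Proposition~\ref{pro:clear}(2), the $2s$ tips of each
group can be cleared with $2s-1$ linear extensions. Clearing the other vertices
of $A$ one at a time, we obtain
\[
\tau\le|A|-g\le|Q|/2-g\le\tau+k/2-g.
\]
Therefore $g\le k/2$, and $t\le(k+1)g+k\le k(k+3)/2$.
\end{proof}

\subsection{A Reduction to Height Two}

We return to arbitrary posets. The first half of the following proof is in the
spirit of the inequalities of Trotter~\cite{Tro75} and Kimble~\cite{Kim}.

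\begin{lemma}\label{lem:reduce}
Let $k\ge0$ be an integer, and let $P$ be a poset with $|P|\le2\dim(P)+k$. Then
$P$ has a non-empty bipartite subposet that omits at most $3k+7$ points.
\end{lemma}

\begin{proof}
Let $A$ be a maximum antichain. Split $P-A$ into the set $D$ of points below
some point of $A$ and the set $U$ of points above some point of $A$. Every set
between $D$ and $D\cup A$ is a down set. Since $|A|\ge\dim(P)$,
\begin{equation}\label{eq:outside}
|D\cup U|\le\dim(P)+k.
\end{equation}
Take two linear extensions $L$ and $L'$ that have $D<A<U$ and order $A$ in
opposite ways. They reverse all incomparable pairs $(p,q)$ with $p\notin D$ and
$q\notin U$. Put
\[
H_p=P-\up p\quad(p\in D),\qquad H_q=\dn q\quad(q\in U).
\]
An incomparable pair $(p,q)$ is separated by $H_p$ if $p\in D$, and by $H_q$ if
$q\in U$. So if these down sets can be covered by $w$ chains under inclusion,
then $\dim(P)\le w+2$. By Dilworth's theorem, we can choose at least
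$\dim(P)-2$ of them with no two nested. Let $X\subseteq D$ and $Y\subseteq U$
index the chosen sets, and put $Z=(D\cup U)-(X\cup Y)$. Then:
\begin{itemize}
\item $X$ and $Y$ are antichains, since $p\le q$ implies $H_p\subseteq H_q$
when $p$ and $q$ are both in $D$ or both in $U$;
\item $x<y$ for all $x\in X$ and $y\in Y$, since otherwise $H_y\subseteq H_x$;
\item $|Z|\le k+2$, by~\eqref{eq:outside}.
\end{itemize}
By duality, we may assume that $|X|\le|Y|$. The subposet $A\cup Y$ is bipartite
and omits only $X\cup Z$, so it remains to show that $|X|\le2k+5$.

Form $g=\lfloor|X|/2\rfloor$ disjoint triples $\{x,y,y'\}$ with $x\in X$ and
$y,y'\in Y$. For each triple, put $I=D\cup\dn y$ and $J=D\cup(A-\dn y)$, and
take the two linear extensions given by the nested down sets
\[
I-\up x\ \subseteq\ I\ \subseteq\ I\cup\dn y'
\qquad\text{and}\qquad
J-\up x\ \subseteq\ J\cup\dn y'.
\]
These five sets separate every incomparable pair of the following forms:
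\begin{itemize}
\item $(x,q)$ with $q\notin U$, by $I-\up x$ or $J-\up x$, since
$I\cup J\supseteq D\cup A$;
\item $(p,y)$ with $p\notin D$, by $I$;
\item $(p,y')$ with $p\notin D$, by $I\cup\dn y'$ or $J\cup\dn y'$, since
$I\cap J=D$.
\end{itemize}
For each point $v\in D\cup U$ that is in no triple, take one linear extension
given by $H_v$. Together with $L$ and $L'$, the chosen extensions reverse every
incomparable pair outside $D\times U$. An incomparable pair in $D\times U$ does
not lie in $X\times Y$, so it contains a point $v\in Z$ and is separated by
$H_v$. We therefore have a realizer, and by~\eqref{eq:outside},
\[
\dim(P)\le2+2g+(|D\cup U|-3g)\le\dim(P)+k+2-g.
\]
Hence $g\le k+2$, and $|X|\le2g+1\le2k+5$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Recall what is to be shown.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}\quad
\textit{Let $c$ be a positive integer, let $f(c)=(8c+17)^2$, and let
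$n\ge f(c)+2$. Every poset $P$ with $|P|\le2n+1$ and $\dim(P)\ge n-c$ contains
a standard example $S_d$ with $d\ge n-f(c)$.}

\begin{proof}
Since $|P|\le2\dim(P)+2c+1$, Lemma~\ref{lem:reduce} gives a bipartite subposet
$Q=A\cup B$ that omits $r\le6c+10$ points. Passing to the dual if necessary, we
assume that $|A|\le|B|$. By Theorem~\ref{thm:classic}(2) and~\eqref{eq:tau},
the parameter $\tau=\tau(Q)$ satisfies
\begin{equation}\label{eq:taubig}
\tau\ge n-c-r-2.
\end{equation}
It follows that
\[
|Q|\le2n+1-r\le2\tau+2c+r+5\le2\tau+8c+15.
\]
Choose a maximal family of disjoint forks in the graph of $Q$, and let $t$ be
its size. Lemma~\ref{lem:few} gives $2t\le(8c+15)(8c+18)$. By
Lemma~\ref{lem:left}, there is an induced matching whose size $d$ satisfies
\[
d\ge\tau-2t\ge n-(7c+12)-(8c+15)(8c+18)\ge n-(8c+17)^2\ge2.
\]
Its vertices form a copy of $S_d$ in $P$.
\end{proof}

\section{Fractional Dimension}\label{sec:frac}

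The \textit{fractional dimension} $\fdim(P)$ is the least real number $w\ge1$
for which the linear extensions of $P$ can be given non-negative weights, with
sum $w$, so that each incomparable pair is reversed by extensions of total
weight at least~$1$. Clearly $\fdim(P)\le\dim(P)$. The parameter is due to
Brightwell and Scheinerman~\cite{BS}, who showed that
$\fdim(P)\le\fdim(P-\{x\})+1$ whenever $|P|\ge2$ and $x\in P$.

The second principal result of~\cite{BHPT} is the following theorem, with
$30c+52$ in place of $23c+42$. As in their proof, we give weight $1/2$ to
linear extensions that clear edges or vertices.

\begin{theorem}\label{thm:frac}
Let $c$ be a positive integer, and let $n\ge23c+44$. Every poset $P$ with
$|P|\le2n+1$ and $\fdim(P)\ge n-c$ contains a standard example $S_d$ with
$d\ge n-(23c+42)$.
\end{theorem}

\begin{proof}
Since $\dim(P)\ge n-c$, we may choose $Q$, $r$ and a maximal family of $t$
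disjoint forks as in Section~\ref{sec:proof}, and~\eqref{eq:taubig} holds. For
each tip of one of these forks, take a linear extension that clears the edge
joining it to its center. For each vertex in none of the forks, take one that
clears that vertex. This is a list of $|Q|-t$ extensions, and every edge is
reversed by two entries of the list: an edge at a center by the two belonging
to that fork, and any other edge by the two belonging to its ends. Give each
entry weight $1/2$, and add the two extensions used for~\eqref{eq:tau} with
weight~$1$. Then
\[
n-c-r\le\fdim(Q)\le2+(|Q|-t)/2\le2+(2n+1-r-t)/2,
\]
so $t\le2c+r+5$. Lemma~\ref{lem:left} now gives an induced matching of size
\[
d\ge\tau-2t\ge n-(5c+3r+12)\ge n-(23c+42)\ge2.\qedhere
\]
\end{proof}

When $P$ is itself bipartite, we can take $r=0$, and we recover the bound
$d\ge n-(5c+12)$ obtained in~\cite{BHPT} for that case.

\section{Closing Remarks}\label{sec:close}

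Our proof does not improve the exponent of $c$, whose true value lies between
$3/2$ and $2$. It does confine the quadratic loss to Lemma~\ref{lem:few}, where
each of up to $k/2$ groups contains $k+1$ forks. Every other step loses only
$O(c)$. Consequently, a bound $O(k^\beta)$ in that lemma, for any $\beta\ge1$,
would give $f(c)=O(c^\beta)$ for all posets.

\end{document}
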